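\documentclass[10pt]{article}

\usepackage[hmargin=35mm,vmargin=40mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{construction}{Construction}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\problemname}[1]{\textsc{#1}}
\newcommand{\tri}{\mathcal{T}}

\title{Taut angle structures and Hamiltonian cycles: \\
a short proof of NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burton and Spreer showed that it is \NP-complete to decide whether an
orientable 3-manifold triangulation carries a taut angle structure. Their
reduction depends on a 21-tetrahedron gadget that is analysed by computer.
We give a short proof with no computation and no enumeration of cases. It
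rests on one observation, proved with Euler's formula: the ways to flatten
a coned polyhedron with no dihedral angle above $\pi$ are described by its
Hamiltonian cycles. A variant of the construction shows that the problem
stays \NP-complete for one-vertex triangulations, which answers a question
of Burton and Spreer.

\medskip
\noindent \textbf{Keywords}\quad
Computational topology, ideal triangulations, taut angle structures,
Hamiltonian cycles
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many algorithms for 3-manifolds search a triangulation for a combinatorial
object that has geometric meaning, and it is natural to ask how hard such
searches are. An early answer came from Agol, Hass and Thurston \cite{aht},
who proved that bounding the genus of a knot in a triangulated 3-manifold
is \NP-complete.

The objects sought in this paper are \emph{taut angle structures}. They go
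back to Lackenby \cite{lackenby-taut}, and we use the version without
coorientations due to Hodgson, Rubinstein, Segerman and Tillmann
\cite{hrst}. Such a structure gives each tetrahedron the dihedral angle
$\pi$ along one pair of opposite edges and the angle $0$ along the other
four, so that every edge of the triangulation has total angle $2\pi$.

\begin{problem}[\problemname{taut angle structure}]
The input is an orientable 3-manifold triangulation without boundary faces.
Does it carry a taut angle structure?
\end{problem}

Our purpose is to give a new proof of the following result.

\begin{theorem}[Burton and Spreer \cite{bs}]
\label{thm:np}
The problem \problemname{taut angle structure} is \NP-complete.
\end{theorem}

The original proof, which is the only earlier one that we know of, reduces
from \problemname{monotone 1-in-3 sat} by means of gadgets for variables,
for clauses, and for copying truth values. The copying gadget is specified
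by a gluing table for 21 tetrahedra, and its taut angle structures are
enumerated with the software \emph{Regina}.

In Section~\ref{sec:np} we reduce instead from the Hamiltonian cycle problem
for cubic planar graphs, so that no truth values need to be copied. When a
polyhedron is pressed flat, it folds along a Hamiltonian cycle. We glue two
copies of a polyhedron together and require each of its edges to be folded
in exactly one copy. This asks for a partition of the edges into two
Hamiltonian cycles. If the polyhedron is the line graph of a cubic graph
$G$, then by an observation of Kotzig such a partition exists exactly when
$G$ is Hamiltonian.

Several ingredients have a history. Hamiltonian cycles are related to the
dihedral angles of ideal polyhedra by Dillencourt and Smith \cite{ds}, who
build on Rivin's characterisation of those angles \cite{hrs}, and by
Danciger, Maloni and Schlenker \cite{dms}. Our Lemma~\ref{l:cone} is a
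combinatorial relative of their results. The polyhedra that we glue are
those used for fully augmented links by Agol and D.~Thurston
\cite[Appendix]{lackenby-vol}; see Erokhovets \cite{erokhovets} for other
connections between right-angled polyhedra and Hamiltonian cycles. Our
pillow is the one inserted by the standard 0-2 move (see for instance
\cite{segerman}), and such pillows also occur inside the copying gadget of
\cite{bs}. Tillmann and Tsvietkova \cite{tt} have recently used planar
Hamiltonian paths, with a different construction, to prove a hardness result
about moves between triangulations.

Burton and Spreer ask whether their theorem holds for triangulations with a
single vertex \cite[Section~5]{bs}. Section~\ref{sec:one}, which is not
needed for Theorem~\ref{thm:np}, shows that it does.

\begin{theorem}
\label{thm:one}
The problem \problemname{taut angle structure} remains \NP-complete when the
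input is required to have exactly one vertex.
\end{theorem}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Triangulations}

We follow the conventions of \cite{bs}. A \emph{triangulation} consists of
finitely many tetrahedra together with affine gluings between disjoint pairs
of their faces, where no edge becomes identified with its own reverse. It
need not be simplicial, and its vertex links may be arbitrary surfaces.
Unglued faces are \emph{boundary faces}. An edge is a \emph{boundary edge}
if it lies in a boundary face, and is \emph{internal} otherwise.

The tetrahedra around a boundary edge form a linear sequence with a boundary
face at each end. Joining these two faces along the edge, for every boundary
edge, assembles the boundary faces into a closed \emph{boundary surface}.
The \emph{double} of a triangulation is formed from two copies of it by
gluing corresponding boundary faces by the identity.

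\subsection{Taut angle structures}

As in \cite{bs}, we record each angle $\pi$ as a mark.

\begin{defn}
A \emph{marking} selects one pair of opposite edges in every tetrahedron and
puts a mark on both. An edge of the triangulation collects the marks of all
the tetrahedron edges that form it. A marking is \emph{valid} if every
internal edge has exactly two marks. A valid marking is \emph{convex} if
every boundary edge has at most one mark, and \emph{straight} if every
boundary edge has exactly one.
\end{defn}

When there are no boundary faces, valid markings are the same as taut angle
structures. Note that a tetrahedron marks exactly one of the three edges at
each of its vertices, and exactly one side of each of its faces.

\subsection{Hamiltonian cycles}

Our source of hardness, and the only substantial result that we quote, is
classical.

\begin{theorem}[Garey, Johnson and Tarjan \cite{gjt}]
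\label{thm:gjt}
It is \NP-complete to decide whether a simple 3-connected cubic planar graph
has a Hamiltonian cycle.
\end{theorem}

Let $G$ be a simple cubic graph. The vertices of its \emph{line graph} $L$
are the edges of $G$, and two of them are adjacent when they share an
endpoint. The three edges at a vertex $v$ of $G$ span a triangle $t_v$ in
$L$. Each edge of $L$ lies in one of these triangles, and each vertex of $L$
lies in two. The next lemma is due to Kotzig \cite{kotzig} (see also
\cite{bms}); we include the short proof.

\begin{lemma}
\label{l:kotzig}
The graph $G$ is Hamiltonian if and only if the edges of $L$ can be
partitioned into two Hamiltonian cycles.
\end{lemma}

\begin{proof}
Let $C$ be a Hamiltonian cycle of $G$. The other edges form a perfect
matching $M$. Label the two ends of each edge of $M$ with $1$ and $2$. For
$i=1,2$, walk around $C$ listing its edges, and at each vertex labelled $i$
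insert the edge of $M$ that ends there. This list is a Hamiltonian cycle
$H_i$ of $L$. In each $t_v$, one of $H_1,H_2$ uses two sides and the other
uses the third.

Conversely, let $H_1,H_2$ be such a partition. Since $L$ has more than three
vertices, neither cycle contains a triangle. So each $t_v$ has exactly one
corner whose two sides belong to the same cycle; call this its \emph{tip}.
A vertex of $L$ meets two edges of each cycle, so it is the tip of both of
its triangles or of neither. Hence the tips form a perfect matching $M$ of
$G$. The cycle $H_1$ enters and leaves each tip within a single triangle.
Skipping the tips therefore turns $H_1$ into a list of all the edges of
$G-M$ in which consecutive edges share an endpoint. Thus the 2-regular
spanning subgraph $G-M$ is connected.
\end{proof}

\section{NP-completeness}
\label{sec:np}

We use two gadgets. The \emph{cone gadget} expresses Hamiltonian cycles as
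convex markings. The \emph{pillow gadget} forces a boundary edge to have
exactly one mark, and so allows us to pass from straight markings to taut
angle structures. We treat them in Sections~\ref{sec:cone}
and~\ref{sec:pillow}, and combine them in Section~\ref{sec:proof}.

\subsection{The cone gadget}
\label{sec:cone}

\begin{construction}[Cone gadget]
Let $S$ be a simplicial 2-sphere and let $o$ be a vertex of $S$. The
triangles that do not contain $o$ form a disc. Let $B$ be the cone over this
disc with apex $o$, so that $B$ has a tetrahedron $oxyz$ for each triangle
$xyz$ of the disc. Then $B$ is a simplicial 3-ball with boundary $S$. Its
internal edges are the edges $oz$ for which $z$ is not adjacent to $o$
in~$S$.
\end{construction}

\begin{lemma}
\label{l:cone}
A set $H$ of edges of $S$ is the set of unmarked boundary edges in some
convex marking of $B$ if and only if $H$ is a Hamiltonian cycle of $S$.
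\end{lemma}

For example, if $B$ is a single tetrahedron then its three markings leave
unmarked the three Hamiltonian cycles of $K_4$.

\begin{proof}
Suppose that $H$ comes from a convex marking. Consider a vertex $v$ that
meets $d$ boundary edges and $i$ internal edges. Its link in $B$ is a disc
with $d$ boundary vertices and $i$ interior vertices, which by Euler's
formula has $d+2i-2$ triangles. So the edges at $v$ have $d+2i-2$ marks in
total. The internal edges take $2i$ of these, and the remaining $d-2$ lie on
distinct boundary edges. Hence exactly two edges of $H$ meet $v$. That is,
$H$ is a union of disjoint cycles that covers every vertex.

If there is more than one cycle, then some cycle avoids $o$ and bounds a
closed disc $R \subset S$ that does not contain $o$. Let $R$ have $p$
vertices, $q$ edges and $r$ triangles. Every cycle of $H$ that meets $R$
lies in $R$, so exactly $p$ edges of $R$ are unmarked. By Euler's formula,
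$R$ has $q-p=r-1$ marked edges. But each of its $r$ triangles is the base of
a tetrahedron, which marks one of its sides. So some edge of $R$ has two
marks, contrary to convexity. Therefore $H$ is a Hamiltonian cycle.

Conversely, a Hamiltonian cycle $H$ cuts $S$ into two triangulated polygons
$P_1,P_2$, each having all the vertices of $S$ on its boundary. The dual
graph of $P_j$ is a tree. We can therefore build $P_j$ from its fan of
triangles at $o$ by adding one triangle $xyz$ at a time, along an existing
edge $xy$ and with a new vertex $z$. As we add this triangle, we mark $xy$
and $oz$ in the tetrahedron $oxyz$. Doing so for both polygons gives a
marking of $B$, in which:
\begin{itemize}
\item An edge $xy$ that avoids $o$ has one mark if it is a diagonal of $P_1$
or $P_2$, and none if it lies in $H$.
\item An edge $oz$ has one mark for each polygon in which $z$ is not
adjacent to $o$. This makes two marks if $oz$ is internal, one if it is a
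diagonal of $P_1$ or $P_2$, and none if it lies in $H$.
\end{itemize}
So the marking is convex, and its unmarked boundary edges are those of $H$.
\end{proof}

\subsection{The pillow gadget}
\label{sec:pillow}

\begin{construction}[Pillow gadget]
Take two tetrahedra $\Delta,\Delta'$, each with vertices $a,b,c,d$, and glue
them by the identity along the faces $acd$ and $bcd$. The result is a ball,
the \emph{pillow}, whose only internal edge is $cd$.

Let $X$ be an orientable triangulation in which each boundary edge lies in
two distinct boundary faces. To \emph{cover} a boundary edge $e$, glue the
faces $abc$ and $abd$ of $\Delta$ to the two boundary faces at $e$, matching
$ab$ with $e$ in the same direction both times. This preserves orientability
and makes no identifications among existing edges. The edge $e$ becomes
internal, and the edge $ab$ of $\Delta'$ is a new boundary edge $e'$. The
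boundary surface is triangulated just as before, with $e'$ in place of $e$.

Cover each of the original boundary edges of $X$ in turn, and call the
result $X^+$.
\end{construction}

\begin{lemma}
\label{l:pillow}
Every valid marking of $X^+$ is straight, and one exists if and only if $X$
has a straight marking. Consequently, the double of $X^+$ has a taut angle
structure if and only if $X$ has a straight marking.
\end{lemma}

\begin{proof}
The edge $cd$ of a pillow lies in only two tetrahedra, so in a valid marking
both must mark $cd$ and hence also $ab$. The pillow that covers $e$ then
gives one mark to $e$, one to $e'$, two to $cd$, and none to any other edge.
With the pillows marked in this way, every boundary edge $e'$ of $X^+$ has
one mark. The whole marking is valid exactly when the tetrahedra of $X$ give
two marks to each internal edge of $X$ and one mark to each boundary edge
of $X$. This proves the first statement.

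A taut angle structure on the double restricts to a valid marking of $X^+$.
Conversely, two copies of a straight marking of $X^+$ form a taut angle
structure on the double.
\end{proof}

\subsection{Proving Theorem~\ref{thm:np}}
\label{sec:proof}

\begin{proof}
The problem is in \NP, since a marking can be checked by counting. For
hardness, let $G$ be a graph as in Theorem~\ref{thm:gjt}, with $g$ vertices,
and embed it in the sphere.

Draw its line graph $L$ with a vertex at the midpoint of each edge of $G$.
The faces of $L$ are the triangles $t_v$, which we call \emph{black}, and
one polygon for each face of $G$, which we call \emph{white}. Every edge of
$L$ separates a black face from a white face. Triangulate each white polygon
by diagonals, and call the resulting triangulated sphere $S$. Since $G$ is
3-connected, two of its faces share at most one edge. So two white polygons
share at most one vertex, and $S$ is simplicial.

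Take two copies $B_1,B_2$ of the cone gadget for $S$, and glue each black
triangle of $B_1$ to its copy in $B_2$ by the identity. The result $X$ is an
orientable triangulation, as we see by orienting the two copies oppositely.
Its internal edges are those of $B_1$ and $B_2$. It has one boundary edge
for each edge of $L$, shared by $B_1$ and $B_2$, and two for each diagonal,
one in each $B_j$. Every boundary edge lies in two distinct boundary faces.

A straight marking of $X$ is thus a pair of convex markings of $B_1$ and
$B_2$ in which each diagonal is marked in both copies, and each edge of $L$
is marked in exactly one. In other words, the two sets of unmarked boundary
edges must partition the edges of $L$. Let $\tri_G$ be the double of $X^+$,
which is orientable and has no boundary faces. Since $S$ and $L$ have the
same vertices, we obtain
\begin{align*}
&\text{$\tri_G$ has a taut angle structure} \\
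&\quad\iff \text{$X$ has a straight marking}
    && \text{(Lemma~\ref{l:pillow})} \\
&\quad\iff \text{the edges of $L$ split into two Hamiltonian cycles}
    && \text{(Lemma~\ref{l:cone})} \\
&\quad\iff \text{$G$ is Hamiltonian}
    && \text{(Lemma~\ref{l:kotzig}).}
\end{align*}
The sphere $S$ has $3g/2$ vertices, so $\tri_G$ has $O(g)$ tetrahedra, and
every step of its construction takes polynomial time. The result now follows
from Theorem~\ref{thm:gjt}.
\end{proof}

\section{One-vertex triangulations}
\label{sec:one}

To prove Theorem~\ref{thm:one} we change only the last step of the
construction. Instead of doubling $X^+$, we glue its two copies by a map
that permutes the boundary vertices.

\subsection{Permuting vertices by flips}

A \emph{flip} in a triangulated surface removes an edge that lies in two
distinct triangles, and inserts the other diagonal of the resulting
quadrilateral. Any two triangulations of a $k$-gon are joined by at most
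$2k$ flips, by way of a fan.

\begin{lemma}
\label{l:flip}
Let $\Sigma$ be an oriented sphere made from two triangulated $k$-gons glued
along their boundaries, where $k \geq 3$, and let $\sigma$ be a permutation
of its $k$ vertices. In time polynomial in $k$ we can find flips that turn
$\Sigma$ into a triangulation $\Sigma'$, and an orientation-preserving
isomorphism $\Sigma' \to \Sigma$ that acts on the vertices as $\sigma$.
\end{lemma}

\begin{proof}
Call the common boundary of the polygons the \emph{equator}. Direct it, and
let $w_1,\ldots,w_k$ be its vertices in order. We can exchange any two
consecutive vertices $u,v$ of an equator $\ldots,p,u,v,q,\ldots$ as follows.
If $k=3$, reverse its direction. Otherwise, flip within the polygons until
$pv$ is a diagonal on the left and $uq$ is a diagonal on the right. Then
$\ldots,p,v,u,q,\ldots$ is an embedded cycle through all the vertices. It
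again cuts the sphere into two triangulated $k$-gons, and we take it as the
new equator.

After $O(k^2)$ exchanges the equator reads
$\sigma^{-1}(w_1),\ldots,\sigma^{-1}(w_k)$. Now flip within its left and
right polygons until $\sigma$ matches them with the original left and right
polygons.
\end{proof}

\subsection{Proving Theorem~\ref{thm:one}}

\begin{proof}
Keep the notation of Section~\ref{sec:proof}, and orient $Y=X^+$. The
vertices of $Y$ correspond to the edges of $G$. Its boundary surface has one
component $\Sigma_f$ for each face $f$ of $G$. This is the sphere formed by
two copies of the white polygon in $f$, and its vertices correspond to the
edges of $f$. Suppose that we have chosen a permutation $\sigma_f$ of these
for each $f$.

A flip of a boundary edge $e$ is realised by \emph{layering}, that is, by
gluing a single tetrahedron onto the two boundary faces at $e$. If all valid
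markings were straight beforehand, then the new tetrahedron must mark $e$
and the new boundary edge. So every valid marking extends uniquely, and all
valid markings are still straight. Layering preserves orientability and does
not change the set of vertices.

Layer onto $Y$ to carry out the flips of Lemma~\ref{l:flip} on every
$\Sigma_f$, and call the result $Y'$. Use the isomorphisms from that lemma
to glue $Y'$ to an oppositely oriented copy $\overline{Y}$ of $Y$. This
gives an orientable triangulation $\tri$ without boundary faces, in which
each boundary edge of $Y'$ is joined to exactly one boundary edge of
$\overline{Y}$. All valid markings of either half are straight, so a taut
angle structure on $\tri$ is just a pair of valid markings, one for each
half. As before, these exist if and only if $G$ is Hamiltonian.

It remains to choose the $\sigma_f$. Form a bipartite multigraph whose nodes
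are the vertices of $Y'$ and of $\overline{Y}$. For each face $f$ of $G$ and
each edge $e$ of $f$, include an arc from $e$ in $Y'$ to $\sigma_f(e)$ in
$\overline{Y}$. The components of this multigraph are the vertices of
$\tri$. They are cycles, because each edge of $G$ lies on two faces.

Begin with every $\sigma_f$ equal to the identity. While some face $f$ has
two arcs in different cycles, exchange the two corresponding values of
$\sigma_f$. This merges the two cycles, so the process stops after fewer
than $3g/2$ steps. At that point any two edges of $G$ on a common face give
nodes of $Y'$ in the same cycle. Adjacent edges of $G$ share a face and $G$
is connected, so only one cycle remains. Hence $\tri$ has one vertex, and
the whole construction takes polynomial time.
\end{proof}

\section{Discussion}
\label{sec:conc}

The reduction of \cite{bs} encodes each logical constraint in a piece of
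triangulation made for the purpose. In ours the combinatorial content lies
in Lemma~\ref{l:cone}, where the local conditions on marks turn out to
enforce a global property, namely that the unmarked edges are connected. The
only gadget of fixed size is the pillow, whose marking is forced by an edge
of degree two.

Burton and Spreer also give algorithms for \problemname{taut angle
structure} that are fixed-parameter tractable in the cutwidth and treewidth
of the face pairing graph. Those results are independent of the hardness
proof, and we have not revisited them.

\end{document}
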